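\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wG}{\widetilde{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Koszul edge rings with and without a quadratic Gr\"obner basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Hibi proved that the edge ring of a bipartite graph is Koszul if and only if its toric ideal has a quadratic Gr\"obner basis. We show that this equivalence fails for general graphs. We construct a graph on $13$ vertices whose edge ring is Koszul over every field, while its toric ideal has no quadratic Gr\"obner basis for any monomial order. This solves a problem of Hibi, Nishiyama, Ohsugi and Shikama. In the positive direction, we prove that the equivalence holds for all $K_4$-free graphs, and we characterize combinatorially the $K_4$-free graphs with a Koszul edge ring. In particular, if the toric ideal of a triangle-free graph is generated by quadrics, then it is minimally generated by a Gr\"obner basis. No proof uses a computer.
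\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph and let $\K$ be a field. The \emph{edge ring} $\K[G]$ is the $\K$-algebra generated by the monomials $t_at_b$, where $ab$ runs over the edges of $G$. The \emph{toric ideal} $I_G$ is the ideal of relations among these monomials. Following Garc\'ia-Marco, M\'arquez-Corbella and Tatakis \cite{GMT}, we call $G$ an \emph{MG-graph} if $I_G$ is minimally generated by a Gr\"obner basis for some monomial order. When $I_G$ is generated by quadrics, this means that it has a quadratic Gr\"obner basis. That case matters most, because of the implications
\[
I_G \text{ has a quadratic Gr\"obner basis}\ \Longrightarrow\ \K[G]\text{ is Koszul}\ \Longrightarrow\ I_G\text{ is generated by quadrics}.
\]

For bipartite graphs both implications are equivalences, by a theorem of Ohsugi and Hibi \cite{OH1}. In \cite{GMT} it is shown, more generally, that a bipartite graph is an MG-graph whenever $I_G$ is generated in a single degree, and examples are given which show that this fails for nonbipartite graphs. The second implication cannot be reversed in general, as the wheel on six vertices shows \cite[Example 2.1]{OH2}.

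Whether the first implication can be reversed has remained open. Koszul toric rings without a quadratic Gr\"obner basis have been known since the late 1990s \cite{RS}, \cite[Example 2.2]{OH2}, but those examples do not come from graphs. Hibi, Nishiyama, Ohsugi and Shikama \cite{HNOS} singled out the search for such an edge ring as ``an outstanding problem''. They constructed an infinite family of graphs whose toric ideals are generated by quadrics and have no quadratic Gr\"obner basis, and they listed all such graphs with at most eight vertices. Of the $214$ graphs on eight vertices, $213$ turned out not to be Koszul and one was left undecided. The corresponding question for binomial edge ideals has been settled \cite{LMMP}. For matroids, toric ideals without quadratic Gr\"obner bases were found recently \cite{BCLLM,DFMR}, and Koszulness is posed as an open problem in \cite{BCLLM}.

Our first main result solves the problem of \cite{HNOS}.

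\begin{theorem}\label{thm:A}
Let $\Omega$ be the graph obtained from the complete graph on $\{1,\dots,7\}$ by adding six vertices $p_2,p_3,p_4,p_5,u,v$ with neighborhoods
\[
N(p_k)=\{1,\dots,k\},\qquad N(u)=\{2,4,6,v\},\qquad N(v)=\{1,7,u\}.
\]
Over every field, $\K[\Omega]$ is Koszul and $I_\Omega$ has no quadratic Gr\"obner basis. In particular, $\Omega$ is not an {\rm MG}-graph.
\end{theorem}

The graph $\Omega$ has $13$ vertices and $41$ edges. Any two of its disjoint odd cycles are joined by an edge, so $\K[\Omega]$ is normal \cite{OH3}. The idea of the example is that the Koszul property can be glued from $\Omega-u$ and $\Omega-v$, whereas Gr\"obner bases can only be glued if they come from the same order.

Our second main result shows that cliques are needed for this phenomenon. It uses the following local condition.

\begin{definition}\label{def:rosette}
A \emph{rosette} at a vertex $c$ of $G$ consists of $k\ge3$ distinct neighbors $a_1,\dots,a_k$ of $c$ and $k$ distinct vertices $b_1,\dots,b_k$ such that $b_i$ is adjacent to $a_j$ if and only if $j\in\{i,i+1\}$, with indices modulo $k$. Some of the $b_i$ may be among the $a_j$. We say that $G$ is \emph{locally totally balanced} if it has no rosette.
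\end{definition}

Equivalently, for each vertex $c$, the columns of the adjacency matrix indexed by $N(c)$ form a totally balanced matrix. This can be tested in polynomial time \cite{Lu}.

\begin{theorem}\label{thm:B}
For a $K_4$-free graph $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $I_G$ has a quadratic Gr\"obner basis.
\item[(b)] $\K[G]$ is Koszul.
\item[(c)] $I_G$ is generated by quadrics and $G$ is locally totally balanced.
\end{itemize}
If $G$ is triangle-free, they are also equivalent to:
\begin{itemize}
\item[(d)] $I_G$ is generated by quadrics.
\end{itemize}
\end{theorem}

Generation by quadrics is characterized in terms of cycles in \cite[Theorem 1.2]{OH2}, so (c) is a purely combinatorial condition. Thus the full theorem of \cite{OH1} extends from bipartite graphs to triangle-free graphs. The wheel on six vertices shows that (d) cannot be added for all $K_4$-free graphs.

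The paper is organized as follows. Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:example} we prove Theorem \ref{thm:A}. In Section \ref{sec:nec} we show that a $K_4$-free graph with a Koszul edge ring has no rosette. In Section \ref{sec:suff} we complete the proof of Theorem \ref{thm:B} by constructing a monomial order from an infinite bipartite cover of $G$. Section \ref{sec:concl} lists some open questions.

\section{Basic notions on edge rings and Koszul algebras}\label{sec:prelim}

Let $G$ have vertex set $V$ and edge set $E$. The ideal $I_G$ is the kernel of the map $\K[x_e: e\in E]\to\K[G]$ given by $x_{ab}\mapsto t_at_b$. Both rings carry the standard grading, in which $x_e$ has degree one. They also carry an $\N^V$-grading, in which $x_{ab}$ has the multidegree of $t_at_b$. For $\gamma\in\N^V$ we put $|\gamma|=\sum_a\gamma_a$, so multidegree $\gamma$ corresponds to degree $|\gamma|/2$. A \emph{fiber} is the set of monomials in the variables $x_e$ of a given multidegree.

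A \emph{square} is a cycle of length four, not necessarily chordless. The quadratic binomials in $I_G$ are, up to sign, the binomials $x_{ab}x_{cd}-x_{bc}x_{da}$ of the squares $(a,b,c,d)$. If a fiber of degree $k$ consists of exactly two monomials and they are coprime, then their difference is a minimal generator of $I_G$. For instance, a \emph{bowtie} is a pair of triangles with exactly one common vertex, and an induced bowtie yields a cubic minimal generator.

Fix a monomial order. We call a monomial \emph{reduced} if it is not divisible by the initial term of a quadratic binomial of $I_G$. A nonempty fiber of degree two contains exactly one reduced monomial. The ideal $I_G$ has a quadratic Gr\"obner basis for this order if and only if no fiber contains two reduced monomials. If $I_G$ is generated by quadrics, then by Buchberger's criterion it suffices to check this in degree three.

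A standard graded algebra $A$ is \emph{Koszul} if $\Tor_i^A(\K,\K)$ is concentrated in degree $i$ for all $i$. We refer to \cite{CDR} for background, and we use the following facts.

\begin{itemize}
\item[(K1)] If $\ell$ is a linear nonzerodivisor of $A$ and $A/\ell A$ is Koszul, then $A$ is Koszul \cite{BF}.
\item[(K2)] If $A$ is Koszul and $A\to R$ is a retraction onto a standard graded subalgebra, then $R$ is Koszul and has a linear resolution over $A$ \cite[Proposition 1.4]{OHH}.
\item[(K3)] If $A=\K[x]/I$ is Koszul, then the syzygies of the minimal generators of $I$ are generated by linear syzygies and Koszul syzygies \cite[Proposition 2.8]{Ma}.
\item[(K4)] The (multigraded) Poincar\'e series of a trivial extension satisfies $P^{R\ltimes M}_{\K}=P^R_{\K}/(1-zP^R_M)$, where $z$ records the homological degree \cite{Gu}.
\end{itemize}

If $H$ is an induced subgraph of $G$, then $\K[H]$ is a retract of $\K[G]$, and every fiber of $H$ is a fiber of $G$. Hence Koszulness and generation by quadrics pass from $G$ to $H$.

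A chord of an even cycle is \emph{even} if it divides the cycle into two even cycles. We need the following special case of \cite[Theorem 1.2]{OH2}.

\begin{proposition}\label{prop:OH}
Let $G$ be a connected graph such that
\begin{itemize}
\item every even cycle of length at least $6$ has an even chord;
\item any two chordless odd cycles with exactly one common vertex are joined by an edge that belongs to neither of them;
\item any two disjoint chordless odd cycles are joined by at least two edges.
\end{itemize}
Then $I_G$ is generated by quadrics.
\end{proposition}

An edge $uv$ is \emph{bisimplicial} if every vertex of $N(u)\setminus\{v\}$ is adjacent to every vertex of $N(v)\setminus\{u\}$. A bipartite graph is \emph{chordal bipartite} if it has no chordless cycle of length at least $6$. A finite chordal bipartite graph with at least one edge has a bisimplicial edge \cite{GG}.

\section{A Koszul edge ring without a quadratic Gr\"obner basis}\label{sec:example}

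We first show that $\K[\Omega]$ is Koszul. The main tool is the following gluing result.

\begin{proposition}\label{prop:glue}
Let $uv$ be a bisimplicial edge of $G$. If $\K[G-u]$ and $\K[G-v]$ are Koszul, then so is $\K[G]$.
\end{proposition}

\begin{proof}
A monomial of $\K[G]$ that involves both $t_u$ and $t_v$ is a multiple of $x_{uv}$. Indeed, when it is written as a product of edges, it contains either $x_{uv}$ or a factor $x_{ua}x_{vb}$ with $a\ne v$ and $b\neq u$, and this factor equals $x_{uv}x_{ab}$ in $\K[G]$. Therefore
\[
A:=\K[G]/(x_{uv})=R\oplus J_1\oplus J_2,\qquad J_1J_2=0.
\]
Here $R=\K[G-u-v]$, the ideal $J_1$ is spanned by the monomials involving $t_u$ but not $t_v$, and $J_2$ is spanned by those involving $t_v$ but not $t_u$. Put $A_1=A/J_2=\K[G-v]$ and $A_2=A/J_1=\K[G-u]$. The ideal $J_j$ is an $A_j$-module, namely the kernel of the retraction $A_j\to R$. By (K2) it has an $A_j$-free resolution whose $r$-th term is generated in degree $r+1$.

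We prove by induction on $i$ that $\Tor^A_i(A_1,\K)$ and $\Tor^A_i(A_2,\K)$ vanish in degrees greater than $i$. This is clear for $i=0$. Suppose that it holds up to $i$, and let $F$ be the above resolution of $J_2$ over $A_2$. For $r+s=i$, the module $\Tor^A_s(F_r,\K)$ vanishes in degrees greater than $r+1+s=i+1$. By the spectral sequence $\Tor^A_s(F_r,\K)\Rightarrow\Tor^A_{r+s}(J_2,\K)$, the same is true of $\Tor^A_i(J_2,\K)=\Tor^A_{i+1}(A_1,\K)$. The argument for $A_2$ is symmetric.

The same spectral sequence, applied to the linear resolution of $\K$ over $A_1$, now shows that $A$ is Koszul. By (K1), so is $\K[G]$.
\end{proof}

The graphs $\Omega-u$ and $\Omega-v$ are covered by the next lemma. Its monomial order prefers crossing chords, like the order used for complete graphs in \cite{DST}.

\begin{lemma}\label{lem:interval}
Suppose that the vertices of $G$ can be represented by closed intervals of $\R$ so that two vertices are adjacent exactly when their intervals are disjoint. Then $I_G$ has a quadratic Gr\"obner basis.
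\end{lemma}

\begin{proof}
Number the vertices $1,\dots,n$ by nondecreasing right endpoint. Then
\begin{equation}\label{eq:shift}
i'<i<j\ \text{ and }\ ij\in E\quad\Longrightarrow\quad i'j\in E.
\end{equation}
For an edge $ij$ with $i<j$, we call $i$ its \emph{left end} and $j$ its \emph{right end}, and we give $x_{ij}$ the weight $n^2-(j-i)(n-j+i)$. Take a monomial order refining this weight. For $a<b<c<d$, the weight of $x_{ab}x_{cd}$ exceeds that of $x_{ac}x_{bd}$ by $2(c-b)(n-d+a)$, and the weight of $x_{ad}x_{bc}$ exceeds it by $2(b-a)(d-c)$. Using \eqref{eq:shift} we obtain:
\begin{itemize}
\item[(i)] if $ab,cd,ac\in E$, then $x_{ab}x_{cd}$ is not reduced;
\item[(ii)] if $ad,bc,bd\in E$, then $x_{ad}x_{bc}$ is not reduced.
\end{itemize}

Suppose that $\mu\neq\mu'$ are reduced monomials of the same multidegree $\gamma$. We may assume that they are coprime. Let $m$ be the smallest right end of an edge occurring in $\mu\mu'$, and let $s<m$ be the largest vertex such that $x_{sm}$ divides $\mu\mu'$. Say that $x_{sm}$ divides $\mu$. Put $Y=\{y>m: sy\in E\}$ and $g=\sum_{y\in Y}\gamma_y$.

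No vertex smaller than $s$ occurs as a right end. Hence $\mu$ and $\mu'$ have the same number of factors with left end at least $s$, namely $\deg\mu-\sum_{i<s}\gamma_i$. In $\mu'$, the right end of such a factor is not $m$, so it lies in $Y$ by \eqref{eq:shift}. Thus this number is at most $g$.

On the other hand, consider a factor of $\mu$ that contains a vertex $y\in Y$, and compare it with $x_{sm}$. By (i), $y$ is its right end, and by (ii), its left end is at least $s$. Together with $x_{sm}$, this gives at least $g+1$ factors of $\mu$ with left end at least $s$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:koszul}
The ring $\K[\Omega]$ is Koszul.
\end{corollary}

\begin{proof}
The edge $uv$ is bisimplicial, so it suffices to check that Lemma \ref{lem:interval} applies to $\Omega-u$ and $\Omega-v$.

For $\Omega-u$, represent $i\in\{1,\dots,7\}$ by the point $i$, the vertex $p_k$ by $[k+1,7]$, and $v$ by $[2,6]$.

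For $\Omega-v$, represent the vertices $1,3,5,7,6,4,2$ by distinct points in this order. Each of the sets $\{k+1,\dots,7\}$ and $\{1,3,5,7\}$ is consecutive in this order and contains $7$. Represent $p_k$ and $u$ by the respective convex hulls.
\end{proof}

To exclude a quadratic Gr\"obner basis, we show that one would force a certain non-Koszul ring to be Koszul. Let $H$ be the graph obtained from the complete graph on $\{a,a',b,b',h\}$ by adding four pairwise nonadjacent vertices $u,v,p,q$ with
\[
N(u)=\{a,a'\},\qquad N(v)=\{b,b'\},\qquad N(p)=\{a,b\},\qquad N(q)=\{a,b,h\}.
\]

\begin{proposition}\label{prop:H}
The ideal $I_H$ is generated by quadrics, and $\K[H]$ is not Koszul.
\end{proposition}

The proof uses an operation that replaces a module by its first syzygy. Let $G$ be a graph and $W\subseteq V$. We call $\gamma\in\N^V$ \emph{small} if $\gamma_w\le1$ for all $w\in W$. We say that $G$ is \emph{$W$-Koszul} if $\Tor_i^{\K[G]}(\K,\K)_\gamma=0$ for all small $\gamma$ with $|\gamma|\neq2i$. If a vertex $w$ has exactly two neighbors $r$ and $s$, the \emph{flip} of $G$ at $w$ is obtained by deleting $wr$ and $ws$ and joining $w$ to all other common neighbors of $r$ and $s$.

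\begin{lemma}\label{lem:flip}
Let $w\in W$ have exactly two neighbors $r,s$, both outside $W$. If $G$ is $W$-Koszul, then so is its flip at $w$.
\end{lemma}

\begin{proof}
Let $R=\K[G-w]$, and let $C$ be the set of common neighbors of $r$ and $s$ in $G-w$. Consider the $R$-modules
\[
M=t_rR+t_sR,\qquad M'=\sum_{y\in C}t_yR .
\]
Modulo the elements of $t_w$-degree at least two, $\K[G]$ is the trivial extension $R\ltimes t_wM$. The bar complex shows that passing to this quotient does not change $\Tor(\K,\K)$ in small multidegrees. By (K4),
\[
P^{\K[G]}_\K\equiv P^R_\K\,\bigl(1+z\,t_wP^R_M\bigr)\pmod{t_w^2}.
\]
So $G$ is $W$-Koszul if and only if $G-w$ is $(W\setminus\{w\})$-Koszul and
\begin{equation}\label{eq:lin}
\Tor^R_i(M,\K)_\gamma=0\quad\text{for all small }\gamma\text{ with }|\gamma|\ne2i+1 .
\end{equation}
The same criterion holds for the flip, with $M'$ in place of $M$.

Let $Z$ be the kernel of the map $R^2\to M$ sending the basis vectors to $t_r$ and $t_s$. Its part with $|\gamma|=3$ is spanned by the vectors $(t_yt_s,-t_yt_r)$ with $y\in C$. These generate a submodule $Z'\cong t_rt_sM'$. By \eqref{eq:lin} for $i=1$, the modules $Z$ and $Z'$ agree in all small multidegrees. Since the set of small multidegrees is closed downward, $\Tor^R(Z,\K)$ and $\Tor^R(Z',\K)$ also agree in these multidegrees.

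Let $\gamma$ be small, and let $\gamma'$ be obtained from it by adding $1$ in the coordinates $r$ and $s$. Then $\gamma'$ is small, because $r,s\notin W$. Hence
\[
\Tor^R_i(M',\K)_\gamma\cong\Tor^R_i(Z,\K)_{\gamma'}\cong\Tor^R_{i+1}(M,\K)_{\gamma'},
\]
and \eqref{eq:lin} holds for $M'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Let $Q=\{a,a',b,b',h\}$. We verify the conditions of Proposition \ref{prop:OH}. Every chordless odd cycle is a triangle with at least two vertices in $Q$, which gives the last two conditions.

Suppose that an even cycle of length at least $6$ has no even chord. Two vertices of $Q$ in positions of opposite parity must then be consecutive on the cycle. If both parities occur, the vertices of $Q$ on the cycle therefore form a subpath with at most three vertices. This is impossible, since the vertices outside $Q$ are pairwise nonadjacent. Hence the cycle alternates between $Q$ and $\{u,v,p,q\}$. But the only such cycle is $(p,a,q,b)$. So $I_H$ is generated by quadrics.

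Suppose that $\K[H]$ is Koszul, and take $W=\{u,v,p\}$. We flip at $u$, then at $v$, and then at $p$. At the time of its flip, each of these vertices acquires the following neighbors:
\[
u:\ b,b',h;\qquad v:\ a,a',h,u;\qquad p:\ a',b',h,q .
\]
By Lemma \ref{lem:flip}, the final graph is $W$-Koszul. In this graph, the vertices $u,v,p,q,h$ induce a bowtie with triangles $uvh$ and $pqh$. Hence
\[
x_{uv}x_{ph}x_{qh}-x_{pq}x_{uh}x_{vh}
\]
is a minimal generator of its toric ideal. Its multidegree $\gamma$ is small and has $|\gamma|=6$. So $\Tor_2(\K,\K)_\gamma\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:koszul}, it remains to exclude a quadratic Gr\"obner basis. Suppose that $I_\Omega$ has one for some monomial order. For each $i\in\{2,4,6\}$, the initial term of the binomial
\[
x_{v1}x_{i7}-x_{v7}x_{i1}\in I_\Omega
\]
contains either $x_{v1}$ or $x_{v7}$. By the pigeonhole principle, there are $a<a'$ in $\{2,4,6\}$ for which it contains the same variable. Put
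\[
b=1,\qquad b'=7,\qquad h=a+1,\qquad p=p_a,\qquad q=p_{a+1}.
\]
Take the subgraph of $\Omega$ induced on $\{a,a',b,b',h,u,v,p,q\}$ and delete the edge $uv$. The result is the graph $H$. We restrict the monomial order to the variables of $H$, and we claim that no fiber of $H$ of degree three contains two reduced monomials. Let $\gamma$ be the multidegree of the fiber.

\textit{Case 1: $\gamma_u=0$ or $\gamma_v=0$.} The fiber belongs to $H-u$ or $H-v$. These are induced subgraphs of $\Omega$, so the claim follows from our assumption.

\textit{Case 2: $\gamma_u,\gamma_v>0$, and $\gamma$ vanishes at one of $a,a',b,b'$.} Then only one edge is available at $u$, or only one at $v$. So all monomials of the fiber are divisible by the same variable, and the claim follows from the uniqueness of reduced monomials in degree two.

\textit{Case 3: $\gamma$ is positive at each of $u,v,a,a',b,b'$.} The fiber consists of
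\[
x_{ua'}x_{v1}x_{a7},\qquad x_{ua'}x_{v7}x_{a1},\qquad x_{ua}x_{v1}x_{a'7},\qquad x_{ua}x_{v7}x_{a'1}.
\]
By the choice of $a$ and $a'$, either both monomials containing $x_{v1}$ or both monomials containing $x_{v7}$ fail to be reduced. The other two share a variable, so at most one of them is reduced.

This proves the claim. Since $I_H$ is generated by quadrics, it has a quadratic Gr\"obner basis. Hence $\K[H]$ is Koszul, contradicting Proposition \ref{prop:H}.
\end{proof}

\section{Koszul edge rings of $K_4$-free graphs}\label{sec:nec}

This section proves the implication (b) $\Rightarrow$ (c) of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:nec}
If $G$ is $K_4$-free and $\K[G]$ is Koszul, then $G$ is locally totally balanced.
\end{theorem}

Throughout the section, $G$ satisfies these hypotheses, which pass to induced subgraphs. For a vertex $c$, the graph induced on $N(c)$ has no triangle. It has no induced pair of disjoint edges, since $G$ has no induced bowtie. It also has no induced $5$-cycle, because the edge ring of the wheel on six vertices is not Koszul \cite[Example 2.1]{OH2}. (That ring is Cohen--Macaulay with $h$-polynomial $1+4z+5z^2+z^3$. The series $1/(1-4z+5z^2-z^3)$ has a negative coefficient, so the field plays no role.)

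It follows that $N(c)$ induces a bipartite graph. Its nonisolated vertices split into two independent sets $P$ and $Q$, which are both empty or both nonempty. For $y\ne c$, we call $T(y)=N(y)\cap N(c)$ the \emph{trace} of $y$. The traces of the vertices of $P$ are subsets of $Q$ and form a chain under inclusion, and vice versa. In particular, for any rosette at $c$,
\begin{equation}\label{eq:one}
\text{each of $P$ and $Q$ contains at most one }b_i,\text{ and no other $b_i$ lies in }N(c).
\end{equation}

\begin{lemma}\label{lem:six}
No induced subgraph of $G$ with at most six vertices has a rosette.
\end{lemma}

\begin{proof}
By \eqref{eq:one}, a rosette at $c$ involves at least $2k-2$ vertices besides $c$. So on six vertices we must have $k=3$ and, say, $b_1=a_3$. Then $a_3$ is adjacent to $c,a_1,a_2,b_2,b_3$. As $N(c)$ contains no triangle, $a_1$ is not adjacent to $a_2$, and $b_2,b_3\notin N(c)$. Hence $(b_2,a_2,c,a_1,b_3)$ is a path in $N(a_3)$ whose only possible chord is $b_2b_3$. This gives either an induced pair of disjoint edges or an induced $5$-cycle in $N(a_3)$, a contradiction.
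\end{proof}

A \emph{cocycle at $c$} is an alternating function $\varphi\colon N(c)\times N(c)\to\K$ such that $\varphi(a,a')+\varphi(a',a'')+\varphi(a'',a)=0$ whenever $a,a',a''$ lie in a common trace.

\begin{lemma}\label{lem:cocycle}
For every rosette at $c$ and every cocycle $\varphi$ at $c$, we have $\sum_{i=1}^k\varphi(a_i,a_{i+1})=0$.
\end{lemma}

\begin{proof}
For each square $s$, fix its binomial $f_s$, and let $\delta_s\in\K^E$ be the difference of the two exponent vectors of $f_s$. Since $G$ is $K_4$-free, the $f_s$ minimally generate $I_G$. A \emph{relation} is a family of scalars $(\lambda_s)$ with $\sum_s\lambda_s\delta_s=0$.

Let $\mathfrak n$ be the maximal ideal of the point $\mathbf 1=(1,\dots,1)$. The class of $f_s$ in $\mathfrak n/\mathfrak n^2\cong\K^E$ is $\delta_s$. So a syzygy $\sum g_sf_s=0$ yields the relation $(g_s(\mathbf 1))$. Every relation arises in this way. Indeed, $\mathbf 1$ is a smooth point of the toric variety, so $I_G/\mathfrak nI_G$ embeds in $\mathfrak n/\mathfrak n^2$, and a relation $(\lambda_s)$ satisfies $\sum\lambda_sf_s\in\mathfrak nI_G$. Koszul syzygies yield the zero relation, and a multihomogeneous linear syzygy involves at most six vertices. By (K3), the space of relations is therefore spanned by relations among the squares of induced subgraphs with at most six vertices.

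Put $\Phi(s)=0$ if $s$ does not contain $c$. Otherwise put $\Phi(s)=\varphi(a,a')$, where $\delta_s$ has the entry $1$ at $ca$ and the entry $-1$ at $ca'$. We claim that $\sum\lambda_s\Phi(s)=0$ for every relation.

To prove this we may work in an induced subgraph $G'$ that contains $c$ and has at most six vertices. Consider the bipartite incidence graph between $N_{G'}(c)$ and the traces of the vertices of $G'-c$. By Lemma \ref{lem:six}, it is chordal bipartite. Splitting its cycles along chords, we see that the sum of $\varphi$ along each cycle is zero. Hence there is a function $\psi$ on $N_{G'}(c)$ such that $\varphi(a,a')=\psi(a)-\psi(a')$ whenever $a,a'$ have a common neighbor in $G'-c$. Then $\Phi(s)=\sum_a\psi(a)(\delta_s)_{ca}$ is a linear function of $\delta_s$, and the claim follows.

Now add up the vectors of the $k$ squares $(c,a_i,b_i,a_{i+1})$, each signed so as to have the entry $1$ at $ca_i$. The entries on the edges at $c$ cancel. The sum is the difference of the exponent vectors of $\prod x_{b_ia_{i+1}}$ and $\prod x_{a_ib_i}$, which lie in the same fiber of $G-c$. Since $I_{G-c}$ is generated by quadrics, the sum is a linear combination of the vectors of squares that avoid $c$. The lemma follows by applying the claim to this relation.
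\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Suppose that $G$ has a rosette. Choose one involving as few vertices as possible, and delete all other vertices from $G$. Let $c$ be its center, let $A=\{a_1,\dots,a_k\}$, and let $Z=N(c)\setminus A$. By \eqref{eq:one}, the set $Z$ consists of at most one $b_i$ from $P$ and at most one from $Q$. Every trace either lies in $P$, or lies in $Q$, or is $T(b_i)$ for some $b_i\notin N(c)$. In the last case we call it \emph{outer}, and we have $T(b_i)\subseteq\{a_i,a_{i+1}\}\cup Z$. We construct a cocycle that violates Lemma \ref{lem:cocycle}.

\textit{Case 1: $Z=\emptyset$.} Some pair $\{a_j,a_{j+1}\}$ lies in neither $P$ nor $Q$, and hence in no trace with three or more elements. Put $\varphi(a_j,a_{j+1})=1=-\varphi(a_{j+1},a_j)$, and let $\varphi$ vanish on all other pairs. This is a cocycle with sum $1$.

In the remaining cases we may assume that $b_k\in Z\cap Q$, so that $a_1,a_k\in P$. It suffices to find $S\in\{P,Q\}$ and $J\subseteq S$ such that
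\begin{itemize}
\item no outer trace meets both $J$ and $S\setminus J$, and
\item exactly one pair $\{a_i,a_{i+1}\}$ meets both $J$ and $S\setminus J$.
\end{itemize}
Indeed, the alternating function that equals $1$ on $J\times(S\setminus J)$ and vanishes on all other unordered pairs is then a cocycle with sum $\pm1$.

\textit{Case 2: $Z=\{b_k\}$.} If $A\subseteq P$, then $Q=\{b_k\}$, so $b_k$ is adjacent to all of $A$. This is impossible. Take $S=P$, and let $J=\{a_1,\dots,a_j\}$ be the longest initial segment contained in $P$. Then $j<k$. As $P\subseteq A$, both conditions hold, and the exceptional pair is $\{a_k,a_1\}$.

\textit{Case 3: $Z=\{b_k,b_m\}$ with $b_m\in P$.} Then $a_m,a_{m+1}\in Q$, so $2\le m\le k-2$. Suppose that $b_k$ is adjacent to some $b_i$ with $i<m$ and to some $b_j$ with $m<j<k$. Take $i$ minimal and $j$ maximal. Then the sequences
\[
(a_1,\dots,a_i,b_k,a_{j+1},\dots,a_k)\quad\text{and}\quad(b_1,\dots,b_i,b_j,\dots,b_{k-1},b_k)
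\]
form a rosette at $c$ that avoids $b_m$, contrary to minimality.

So, after reversing the numbering if necessary, $b_k$ is adjacent to no $b_i$ with $i<m$. Take $S=Q$, and let $J=\{a_r,\dots,a_m\}$ be the longest segment ending at $a_m$ and contained in $Q$. Then $r\geq2$. An outer trace that meets $J$ is $T(b_i)$ with $r-1\le i<m$, so it does not contain $b_k$. Hence both conditions hold, and the exceptional pair is $\{a_m,a_{m+1}\}$.
\end{proof}

\section{Gr\"obner bases for locally totally balanced graphs}\label{sec:suff}

We now prove the implication (c) $\Rightarrow$ (a) of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:suff}
If $G$ is locally totally balanced and $I_G$ is generated by quadrics, then $I_G$ has a quadratic Gr\"obner basis.
\end{theorem}

We may assume that $G$ is connected and, by \cite{OH1}, that it is not bipartite. Note that $G$ is $K_4$-free, since a triangle in $N(c)$ gives a rosette at $c$.

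Let $X$ be the $2$-complex obtained from $G$ by attaching a disk along every square. Let $\Pi=\pi_1(X)$, and let $\wG$ be the $1$-skeleton of the universal cover of $X$. This is the square cover of $G$; see, e.g., \cite{GHO}. It is a connected bipartite graph of bounded degree, on which $\Pi$ acts freely with quotient $G$. Squares of $G$ lift to squares of $\wG$, and squares of $\wG$ project to squares of $G$. Distinct vertices in the same orbit are at distance at least three.

The first lemma is a bipartite analog of the local-to-global theorem for locally chordal graphs in \cite{AKK}.

\begin{lemma}\label{lem:cover}
The graph $\wG$ is chordal bipartite.
\end{lemma}

\begin{proof}
For a vertex $c$ of $\wG$, let $B_c$ be the subgraph induced on the vertices at distance one or two from $c$. Since squares lift, the projection to $G$ is injective on the vertices at distance two from $c$. For the same reason, it preserves nonadjacency between these vertices and $N(c)$. So a chordless cycle of length at least $6$ in $B_c$ would project to a rosette. Hence $B_c$ is chordal bipartite.

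Suppose that $C$ is a chordless cycle of $\wG$ of length at least $6$. By simple connectivity, its edge set is a sum of squares modulo $2$. Choose such a sum for which the set $U$ of vertices involved is minimal. As $V(C)$ contains no square, there is a vertex $c\in U\setminus V(C)$.

Add up those squares of the sum that contain $c$. The edges at $c$ cancel, so the result lies in the cycle space of the chordal bipartite graph induced on $V(B_c)\cap U$. It is therefore a sum of squares of that graph. This eliminates $c$ from the sum, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The group $\Pi$ is infinite cyclic.
\end{lemma}

\begin{proof}
We first show that $\wG$ has finite treewidth. Fix a vertex $o$. For each $r\ge1$ and each component $C$ of the subgraph induced on the vertices at distance at least $r$ from $o$, form a bag consisting of the outer neighborhood $N(C)$ and the vertices of $C$ adjacent to it. Together with the bag $\{o\}$, and with the tree structure given by inclusion of components, these bags form a tree decomposition.

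Two distinct vertices of $N(C)$ are both at distance $r-1$ from $o$. Join them by a shortest path with interior in $C$, and by a shortest path with interior in the ball of radius $r-2$ around $o$. The union is a chordless cycle, so it is a square by Lemma \ref{lem:cover}. Thus the bags have bounded diameter, and hence bounded size.

A group that acts on a connected locally finite graph of finite treewidth, with finite stabilizers and finitely many orbits, is finitely generated and virtually free \cite{DW}. This applies to $\Pi$.

Next we show that $\Pi$ is torsion-free. Suppose that $\Pi_0$ is a nontrivial finite subgroup. Let $D$ be a minimal nonempty finite connected induced subgraph of $\wG$ that is invariant under $\Pi_0$. It has at least three vertices and a bisimplicial edge $yz$, and we may assume that $z$ has a neighbor $y'\ne y$ in $D$. Then $N_D(y)\subseteq N_D(y')$. The vertices $y$ and $y'$ lie in different orbits, and the orbit of $y$ is an independent set. Sending $gy$ to $gy'$ for each $g\in\Pi_0$ therefore retracts $D$ onto $D-\Pi_0y$. So the latter is connected, contrary to minimality.

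By Stallings' theorem \cite{St}, the group $\Pi$ is free, say of rank $\rho$. Let $X'$ be the double cover of $X$ whose $1$-skeleton is the bipartite double cover of $G$. It is connected, so $\rho\ge1$ and $\pi_1(X')$ is free of rank $2\rho-1$. The part of $H_1(X';\Q)$ on which the covering involution acts as $-1$ therefore has dimension $(2\rho-1)-\rho=\rho-1$.

Orient the edges of $X'$ from one color class to the other. The anti-invariant $1$-cycles are exactly the pullbacks of the vectors in the kernel of the vertex-edge incidence matrix of $G$. Since $I_G$ is generated by quadrics, this kernel is spanned by the alternating vectors of the squares, and their pullbacks are boundaries. Hence $\rho=1$.
\end{proof}

Let $\tau$ be a generator of $\Pi$. Consider a bipartite graph with a linear order on each color class. We call this ordering \emph{strong} if
\[
y<y',\quad z<z',\quad yz,\ yz',\ y'z\ \text{ are edges}\quad\Longrightarrow\quad y'z'\text{ is an edge}.
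\]
For finite graphs this is the usual $\Gamma$-free ordering of a totally balanced matrix, and Lubiw \cite{Lu} obtained such orderings from doubly lexical ones. We need a periodic version. Step 2 below adapts Lubiw's argument.

\begin{proposition}\label{prop:order}
There is a function $\eta\colon V(\wG)\to\R$ with $\eta(\tau y)=\eta(y)+1$ for all $y$, which is injective on each color class and induces a strong ordering of $\wG$.
\end{proposition}

\begin{proof}
\textit{Step 1: a height function.} Choose $\theta_0\colon V(\wG)\to\Z$ with $\theta_0(\tau y)=\theta_0(y)+1$. Its increments define weights on the directed edges of $G$. Let $\lambda$ be the maximum mean weight of a closed walk in $G$. Then $\lambda>0$, because some closed walk has weight $1$. Let $m_k(y)$ be the maximum of $\theta_0$ over the endpoints of the walks of length $k$ starting at $y$. For fixed $y$, the difference $m_k(y)-k\lambda$ is bounded. The function $\theta(y)=\limsup_k\,(m_k(y)-k\lambda)$ is a max-plus eigenvector, that is, it satisfies
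\[
\theta(\tau y)=\theta(y)+1,\qquad \max_{z\in N(y)}\theta(z)=\theta(y)+\lambda .
\]
We call $\theta(y)$ the \emph{height} of $y$. Adjacent vertices differ in height by at most $\lambda$, and every vertex has a neighbor that is higher by exactly $\lambda$. A \emph{level} is the set of all vertices of a given color and a given height. Every bounded range of heights contains only finitely many vertices.

\textit{Step 2: ordering a quadrant.} Let $L,L'$ be levels of opposite colors whose heights differ by at most $\lambda$. Let $D=D(L,L')$ be the subgraph induced on $L$, $L'$ and all higher levels of their respective colors. We claim that $D$ has an ordering that refines height and is \emph{doubly lexical}. This means that whenever $y<y'$ and $N_D(y)\ne N_D(y')$, the largest vertex adjacent to exactly one of $y,y'$ is adjacent to $y'$.

If $y'$ is higher than $y$, this condition is automatic, because $y'$ has a neighbor in $D$ that is higher than all neighbors of $y$. For pairs in the same level, truncate $D$ at some height. Order the vertices within the levels so as to maximize $\sum_{yz}2^{\,\mathrm{pos}(y)+\mathrm{pos}(z)}$, where the sum runs over the edges and $\mathrm{pos}$ denotes position in the color class. If a pair in one level violated the condition in the truncation, exchanging the two vertices would increase the sum. The claim follows by compactness.

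This ordering of $D$ is strong. Otherwise there are $y_1<y_2$ and $z_1<z_2$ such that $y_1z_1,y_1z_2,y_2z_1$ are edges and $y_2z_2$ is not. For $n\ge2$, let $z_{n+1}$ be the largest vertex of $D$ adjacent to exactly one of $y_{n-1},y_n$, and let $y_{n+1}$ be the largest one adjacent to exactly one of $z_{n-1},z_n$. We show by induction that both sequences are defined and increasing, and that $y_iz_j$ is an edge exactly when $|i-j|=1$ or $i=j=1$.

Since $z_n$ is adjacent to $y_{n-1}$ but not to $y_n$, the vertex $z_{n+1}$ exists. It is adjacent to $y_n$ but not to $y_{n-1}$, so it exceeds $z_n$. For $2\le i<n$, the vertices $y_{i-1}$ and $y_i$ have the same neighbors above $z_{i+1}$. So $z_{n+1}$ is adjacent to none of $y_1,\dots,y_{n-1}$. The symmetric statements hold for $y_{n+1}$. Finally, an edge $y_{n+1}z_{n+1}$ would close a chordless cycle of length $2n+2$. This completes the induction.

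We have obtained an induced two-way infinite path
\[
\dots,\,y_3,\,z_2,\,y_1,\,z_1,\,y_2,\,z_3,\,\dots
\]
whose heights tend to $+\infty$ in both directions. By periodicity, vertices whose heights differ by at most $\lambda$ are at bounded distance in $\wG$. So the two ends of the path can be connected at a great height, away from $N(y_1)\cup N(z_1)$. Hence there is a path from $y_2$ to $z_2$ whose interior avoids $N(y_1)\cup N(z_1)$. A shortest such path forms, together with $y_1$ and $z_1$, a chordless cycle of length at least $6$. This contradicts Lemma \ref{lem:cover}.

\textit{Step 3: a periodic ordering.} The group $\Pi$ acts freely on the levels and on the unordered pairs $\{L,L'\}$ of Step 2. So we can choose the orderings $<_{L,L'}$ of Step 2 equivariantly. We now order each color class of $\wG$, first by height.

Let $y,y'$ lie in the same level $L$ and have different neighborhoods. Let $L'$ be the highest level on which these neighborhoods differ, and compare $y$ and $y'$ by $<_{L,L'}$. This is the lexicographic comparison of neighborhoods in which each level $L'$ is ordered by $<_{L,L'}$, so it is transitive. Vertices with equal neighborhoods are ordered in any $\Pi$-invariant way. The result is a $\Pi$-invariant ordering $<$.

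We check that $<$ is strong. Suppose that $y<y'$ and $z<z'$, that $yz,yz',y'z$ are edges, and that $y'z'$ is not. Let $L$ and $L'$ be the levels of $y$ and $z$. All four vertices lie in $D(L,L')$. Since $<_{L,L'}$ is strong, it reverses one of the two inequalities. By symmetry we may assume that $y'<_{L,L'}y$. Then $y'\in L$.

The neighborhoods of $y$ and $y'$ differ at $z'$, so the highest level $L''$ on which they differ is at least as high as $L'$. By the definition of $<$, we have $L''\neq L'$. As $y<y'$, some $z''\in L''$ is adjacent to $y'$ but not to $y$. Now $y'<_{L,L'}y$ and $z<_{L,L'}z''$, and $y'z,y'z'',yz$ are edges while $yz''$ is not. This contradicts Step 2.

Finally, put $\eta(y)=\theta(y)+\varepsilon\,\nu(y)$, where $\nu(y)$ is the position of $y$ in its level and $\varepsilon>0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Give an edge $yz$ of $\wG$ the weight $\omega(yz)=(\eta(y)-\eta(z))^2$. This weight is invariant under $\tau$, so it descends to $G$. Choose a monomial order for $G$ that refines $\omega$. For a square of $\wG$ with vertices $y<y'$ and $z<z'$, we have
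\[
\omega(yz')+\omega(y'z)-\omega(yz)-\omega(y'z')=2\bigl(\eta(y')-\eta(y)\bigr)\bigl(\eta(z')-\eta(z)\bigr)>0 .
\]
So the initial term of its binomial is $x_{yz'}x_{y'z}$, and initial terms are preserved by the projection to $G$.

As in the finite case \cite{OH1}, no fiber of $\wG$ contains two reduced monomials. Otherwise there are two coprime ones, $\mu$ and $\mu'$. Choose an edge $yz$ occurring in $\mu\mu'$ with $\eta(y)+\eta(z)$ minimal, and say that it occurs in $\mu$. Then $\mu'$ contains edges $yz'$ and $y'z$ with $z<z'$ and $y<y'$. Since the ordering is strong, $y'z'$ is an edge. So $\mu'$ is not reduced, a contradiction.

We now apply Buchberger's criterion to the binomials of the squares of $G$. Consider two of them whose initial terms share a variable $x_e$. Lift both squares to $\wG$ through the same lift of $e$. Their $S$-polynomial is then the projection of a difference of two monomials in one fiber of $\wG$. That fiber is finite and reductions decrease the weight, so both monomials reduce to the unique reduced monomial of the fiber. Projecting these reductions to $G$ gives a standard representation of the $S$-polynomial. Hence the quadratic binomials form a Gr\"obner basis of the ideal that they generate, which is $I_G$.
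\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (d) hold for every graph. Theorems \ref{thm:nec} and \ref{thm:suff} give (b) $\Rightarrow$ (c) $\Rightarrow$ (a).

It remains to prove (d) $\Rightarrow$ (c) when $G$ is triangle-free. In a rosette of such a graph, the $a_i$ are pairwise nonadjacent, and hence they are distinct from all the $b_j$. So every monomial in the fiber of $\prod x_{a_ib_i}$ is a perfect matching between the $a_i$ and the $b_j$. There are exactly two such matchings, and they are disjoint. Thus $I_G$ has a minimal generator of degree $k\ge3$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For edge rings, the Koszul property is strictly weaker than the existence of a quadratic Gr\"obner basis (Theorem \ref{thm:A}). The two properties agree when the clique number is at most three (Theorem \ref{thm:B}). In that range they are described by a combinatorial condition, so they do not depend on the field. This settles the quadratic case of the problem of characterizing MG-graphs, raised in \cite{GMT}, for all $K_4$-free graphs.

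Several questions remain. The graph $\Omega$ has clique number seven, and we do not know whether the two properties agree for clique numbers four, five and six. We also do not know whether $13$ is the smallest possible number of vertices. Next, is there a constant $d$ such that $I_G$ has a Gr\"obner basis of degree at most $d$ whenever $\K[G]$ is Koszul? Finally, one may ask whether every graph with a Koszul edge ring can be obtained from graphs with quadratic Gr\"obner bases by repeated use of Proposition \ref{prop:glue}.

\end{document}
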